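\documentclass[reqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\Lc}{L_{\mathrm c}}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
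\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Metastable lifetimes in parabolic SPDEs:\\
a direct proof of Kramers' law and its critical corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Berglund and Gentz on the mean
transition time of a bistable reaction--diffusion equation on an interval,
driven by weak space--time white noise. The proof covers Neumann and periodic
boundary conditions, wells of unequal depth, deterministic initial conditions
and all interval lengths, uniformly through the bifurcation of the transition
states. It removes the logarithms from the error terms and corrects constants
in the near-critical formulas. No finite-dimensional approximation of the
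dynamics is used. The comparison principle supplies the a priori estimates, and
one system of coordinates yields the capacity in all regimes.
\end{abstract}

\noindent{\small{\it }\\
{\it Mathematics Subject Classification.} 60H15, 35K57 (primary), 60J45,
37H20 (secondary).\\
{\it Keywords and phrases.} Stochastic reaction--diffusion equations,
metastability, Kramers' law, comparison principle, capacity, pitchfork
bifurcation.}

\tableofcontents

\section{Introduction}

A system is called metastable when it lingers near a locally stable state until
a rare fluctuation carries it elsewhere. The basic continuous model is a
finite-dimensional gradient flow perturbed by weak white noise. Its mean
transition time between two wells obeys the law of Eyring and
Kramers~\cite{Eyr,Kra}, in which the barrier height fixes the exponential rate,
and the Hessians at the well and at the saddle fix the prefactor. The rate is
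given by the theory of Freidlin and Wentzell~\cite{FW}, and the prefactor by the
potential-theoretic method of Bovier, Eckhoff, Gayrard and Klein~\cite{BEGK}.

This paper concerns the same question for the equation
\begin{equation}\label{spde}
 \dd u_t=[\Delta u_t-U'(u_t)]\,\dd t+\sqrt{2\eps}\,\dd W_t
\end{equation}
on $[0,L]$, where $U$ is a double-well potential and $W$ is a cylindrical Wiener
process. For quartic $U$, the rate goes back to Faris and
Jona-Lasinio~\cite{FJL}. Maier and Stein~\cite{MS} computed the prefactor
formally and found that it degenerates at a critical length, where the saddle
bifurcates. Berglund and Gentz predicted the behaviour near this
length in~\cite{BG09}, and proved the law for all lengths in~\cite{BG13}.
Barret~\cite{Bar} independently treated nondegenerate saddles. Both proofs
estimate finite-dimensional approximations uniformly in the dimension.
Among later works, \cite{BDW} deals with two space dimensions and \cite{Laa} with
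the sine-Gordon model. Brooks and Di Ges\`u~\cite{BD21,BD26} obtain the spectral
gap when all critical points are nondegenerate, working in~\cite{BD26}
directly with the infinite-dimensional Dirichlet form. We know of no proof other
than~\cite{BG13} that reaches the hitting times of~\eqref{spde} in all regimes.

Our aim is a simpler proof of the two main theorems of~\cite{BG13}. It rests on
two observations. The first is that~\eqref{spde} preserves the pointwise order.
If the target ball is replaced by an increasing set, the mean hitting time
becomes a monotone function of the initial condition. It then suffices to
compare two constant initial conditions, and a failed attempt at a transition
can be restarted at no extra cost. This replaces the moment bounds, the large
deviations in path space, and the synchronisation theorem of~\cite{MOS}. The
second observation is that the first Fourier mode, divided by a suitable affine
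function of the mean, is constant along the unstable direction of every
transition state. A Lyapunov--Schmidt reduction to this variable works for every
length and both boundary conditions. It replaces the normal form, the invariant
manifolds and the separate capacity estimates for each regime.

Several ingredients are borrowed. The capacity formula, the error-function test
function and the lower bound along lines come from~\cite{BEGK}. The scaling
functions are those of~\cite{BG09,BG10}. Capacities are treated as Gaussian
expectations in~\cite{BDW}. Reversing the sign of the negative eigenvalue is in
the spirit of Langer~\cite{Lan}; this device and the splitting of the critical
sublevel set also appear in~\cite{BD26}. The use of order to follow the unstable
direction of an equilibrium is classical~\cite{Mat}, and so is its use for loss
of memory in random systems, see for instance~\cite{FGS}.

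Section~\ref{sec_res} states the results, and Section~\ref{sec_out} reduces them
to three propositions. Section~\ref{sec_det} describes the energy near and away
from the transition states. Section~\ref{sec_apr} contains the consequences of
the comparison principle, Section~\ref{sec_cap} the capacity estimate, and
Section~\ref{sec_time} the remaining integrals.

\section{Results}\label{sec_res}

\subsection{The stochastic equation}

We set $d=1$ for Neumann and $d=2$ for periodic boundary conditions (b.c.), and
call $\Lc=d\pi$ the critical length. The state space $E$ consists of the
continuous functions on $[0,L]$, periodic if $d=2$, with the norm
$\norm\cdot_\infty$. Real numbers are identified with constant functions, and
inequalities between functions hold pointwise. We write $\ip\cdot\cdot$ and
$\norm\cdot_2$ for the scalar product and norm of $L^2$. The Laplacian has the
orthonormal eigenfunctions $e_0=L^{-1/2}$ and
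\[
 e_k=\sqrt{2/L}\,\cos(k\Lc x/L),\qquad e_{-k}=\sqrt{2/L}\,\sin(k\Lc x/L),
 \qquad k\ge1,
\]
where negative indices are present only if $d=2$.

\begin{assump}[The local potential]\label{ass_U}\hfill
\begin{itemize}
\item[U1:] $U$ is of class $C^3$, and of class $C^5$ in the statements for $L$
near $\Lc$.
\item[U2:] $U'$ vanishes exactly at $u_-<0<u_+$, with $U''(u_\pm)>0$ and
$U''(0)=-1$. We normalise $U(0)=0$.
\item[U3:] $U''$ is bounded below and has polynomial growth,
$U'(u)/u\to\infty$ as $|u|\to\infty$, and $\liminf_{u\to+\infty}U'(u)/u^3>0$.
\end{itemize}
\end{assump}

These conditions follow from the hypotheses U1--U6 of~\cite{BG13}.

\subsection{Stationary solutions}

Without noise, \eqref{spde} is the $L^2$-gradient flow of the energy
\[
 V[u]=\int_0^L\Bigl[\frac12u'(x)^2+U(u(x))\Bigr]\dd x,
\]
which we set to $+\infty$ outside $H^1$. Its sublevel sets are compact in $E$.
Stationary solutions solve $u''=U'(u)$. The closed orbits of this equation
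surround the origin and take values in $(u_-,u_+)$. Their period $T$ tends to
$2\pi$ at the inner end of the family, and to $\infty$ at the outer end.

\begin{assump}\label{ass_T}
The period $T$ increases strictly with the amplitude of the orbit.
\end{assump}

Besides $u_\pm$ and $0$, there is then one stationary solution, up to
symmetry, for each integer $j\ge1$ with $j\Lc<L$. It has $T=2L/(dj)$ and consists
of $dj$ monotone pieces (compare~\cite{CI}). The set $S$ of \emph{transition
states} is $\{0\}$ if $L\le\Lc$, and consists of the solutions with $j=1$ if
$L>\Lc$. In the second case it is a pair if $d=1$, and a circle if $d=2$. For
$u^*\in S$ put
\[
 V^*=V[u^*],\qquad V_-=V[u_-],\qquad \Gamma=V^*-V_-,\qquad
 \ell=L\norm{(u^*)'}_2 .
\]
The Hessians of $V$ at $0$ and at $u_-$ have the eigenvalues
\[
 \lambda_k=(k\Lc/L)^2-1\qquad\text{and}\qquad \nu_k=(k\Lc/L)^2+U''(u_-).
\]
Let $\mu_k$ be the eigenvalues of $\cH=-\Delta+U''(u^*)$, so that
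$\mu_k=\lambda_k$ if $L\le\Lc$. For $L$ near $\Lc$ define
\begin{equation}\label{C4}
 C_4=\frac1{16L}\Bigl[U^{(4)}(0)+\Bigl(2-\frac1{\lambda_2}\Bigr)U'''(0)^2\Bigr],
 \qquad \sigma=\sqrt{2C_4\eps}.
\end{equation}
The next assumption is part of the statements in~\cite{BG13}, whose formulas
presuppose it.

\begin{assump}[Nondegeneracy]\label{ass_N}
For $L>\Lc$ we have $\mu_0<0<\mu_1<\dots$ if $d=1$, and
$\mu_0<\mu_{-1}=0<\mu_1\le\mu_{\pm2}\le\dots$ if $d=2$. In the statements for $L$
near $\Lc$, we have $C_4>0$ at $L=\Lc$.
\end{assump}

\subsection{Main results}

Fix $\rho\in(0,u_+)$ and let
\[
 \tau_+=\inf\{t>0:\norm{u_t-u_+}_\infty<\rho\},\qquad
 \delta=\Bigl(\frac{\eps}{\max\{|\lambda_1|,\sqrt\eps\}}\Bigr)^{1/2}.
\]
Thus $\delta\le\eps^{1/4}$, and $\delta$ has order $\eps^{1/2}$ when $L$ stays
away from $\Lc$. We shall prove that, for sufficiently small $r>0$ and as
$\eps\to0$,
\begin{equation}\label{law}
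 \E^{u_0}[\tau_+]=\cT\,\e^{\Gamma/\eps}\,[1+O(\delta)]
 \qquad\text{whenever }\norm{u_0-u_-}_\infty\le r .
\end{equation}
The estimate is uniform in $u_0$, and in $L$ over compact subsets of each range
named below. Near $\Lc$ the prefactor $\cT$ involves the functions
\begin{align*}
 \Psi_+(\alpha)&=\sqrt{\frac{\alpha(1+\alpha)}{8\pi}}\,\e^{\alpha^2/16}
 K_{1/4}\Bigl(\frac{\alpha^2}{16}\Bigr),&
 \Theta_+(\alpha)&=\sqrt{\frac\pi2}\,(1+\alpha)\e^{\alpha^2/8}
 \Phi\Bigl(-\frac\alpha2\Bigr),\\
 \Psi_-(\alpha)&=\sqrt{\frac{\pi\alpha(1+\alpha)}{32}}\,\e^{-\alpha^2/64}
 (I_{-1/4}+I_{1/4})\Bigl(\frac{\alpha^2}{64}\Bigr),&
 \Theta_-(\alpha)&=\sqrt{\frac\pi2}\,\Phi\Bigl(\frac\alpha2\Bigr).
\end{align*}
Here $K_{1/4}$ and $I_{\pm1/4}$ are modified Bessel functions, $\Phi$ is the
standard normal distribution function, and values at $0$ are defined by
continuity.

\begin{theorem}[Neumann b.c.]\label{thm_N}
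Under Assumptions~\ref{ass_U}--\ref{ass_N}, the law~\eqref{law} holds with
\begin{align}
 \cT&=2\pi\Bigl(\frac1{\nu_0}\prod_{k\ge1}\frac{\lambda_k}{\nu_k}\Bigr)^{1/2}
 &&\text{for }L<\pi,\label{N1}\\
 \cT&=\pi\Bigl(\frac1{|\mu_0|\nu_0}\prod_{k\ge1}\frac{\mu_k}{\nu_k}\Bigr)^{1/2}
 &&\text{for }L>\pi,\label{N2}\\
 \cT&=\frac{2\pi}{\Psi_+(\lambda_1/\sigma)}
 \Bigl(\frac{\lambda_1+\sigma}{\nu_0\nu_1}
 \prod_{k\ge2}\frac{\lambda_k}{\nu_k}\Bigr)^{1/2}
 &&\text{for $L\le\pi$ near $\pi$},\label{N3}\\
 \cT&=\frac{2\pi}{\Psi_-(\mu_1/\sigma)}
 \Bigl(\frac{\mu_1+\sigma}{|\mu_0|\nu_0\nu_1}
 \prod_{k\ge2}\frac{\mu_k}{\nu_k}\Bigr)^{1/2}
 &&\text{for $L\ge\pi$ near $\pi$}.\label{N4}
\end{align}
\end{theorem}

\begin{theorem}[Periodic b.c.]\label{thm_P}
Under Assumptions~\ref{ass_U}--\ref{ass_N}, the law~\eqref{law} holds with
\begin{align}
 \cT&=\frac{2\pi}{\sqrt{\nu_0}}\prod_{k\ge1}\frac{\lambda_k}{\nu_k}
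 &&\text{for }L<2\pi,\label{P1}\\
 \cT&=\frac{2\pi}{\sqrt{\nu_0}}\,
 \frac{\lambda_1+\sigma}{\nu_1\Theta_+(\lambda_1/\sigma)}
 \prod_{k\ge2}\frac{\lambda_k}{\nu_k}
 &&\text{for $L\le2\pi$ near $2\pi$},\label{P2}\\
 \cT&=\frac{2\pi}{\sqrt{|\mu_0|\nu_0}}\,
 \frac{\sigma_*}{\nu_1\Theta_-(\mu_1/(2\sigma))}
 \prod_{k\ge2}\frac{\sqrt{\mu_k\mu_{-k}}}{\nu_k}
 &&\text{for $L\ge2\pi$ near $2\pi$},\label{P3}\\
 \cT&=\frac{2\pi}{\sqrt{|\mu_0|\nu_0}}\,
 \frac{\sqrt{2\pi\eps\mu_1}}{\nu_1\ell}
 \prod_{k\ge2}\frac{\sqrt{\mu_k\mu_{-k}}}{\nu_k}
 &&\text{for }L>2\pi.\label{P4}
\end{align}
Here $\sigma_*=\pi\sqrt{\eps\mu_1}/\ell=\sigma[1+O(\sqrt{\mu_1})]$, with
$\sigma_*=\sigma$ at $L=2\pi$.
\end{theorem}

\begin{remark}[Comparison with~\cite{BG13}]
These are the eight statements of the two main theorems there. Our remainder is
smaller by logarithmic factors, since $\mu_1$ and $|\lambda_1|$ are comparable
near $\Lc$. The formulas differ in two places, where the printed ones need
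correcting.
\begin{enumerate}
\item In place of $\sigma$, \cite{BG13} has $\sqrt{C\eps}$ for Neumann b.c.\ and
$\sqrt{2C\eps}$ for periodic b.c., with $C=4C_4$. The correct values are $C=2C_4$
and $C=C_4$. The factors are lost when the term $Cz_1^2z_{-1}^2$ of the complex
normal form is rewritten in real coordinates $y$, where it equals $C|y|^4/4$.
For $U=u^4/4-u^2/2$, \eqref{C4} gives $\sigma=\sqrt{3\eps/(4L)}$, as
in~\cite{BG09}.
\item The numerator of~\eqref{P3} is printed with $\sigma$ instead of
$\sigma_*$. That version follows from ours with an additional error
$O(\sqrt{\mu_1})$, which is within the remainder of~\cite{BG13} as long as
$\mu_1=O(\eps^{1/2}|\log\eps|^{3/2})$. At a fixed $L>2\pi$ it
contradicts~\eqref{P4} unless $\sigma_*=\sigma$. For the quartic potential, the
explicit elliptic solution gives $\sigma_*^2/\sigma^2=1-\mu_1/24+O(\mu_1^2)$.
\end{enumerate}
\end{remark}

\section{Outline of the proof}\label{sec_out}

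\subsection{Conventions and classical tools}

By compactness, it suffices to consider $L$ in a small neighbourhood of a fixed
$L_0$. We speak of the \emph{critical case} when $L_0=\Lc$. The spaces $E$ for
different $L$ are identified by dilation. Sets obtained from compactness
arguments are chosen at $L=L_0$ and then kept fixed. The constants $c,C>0$ may
change from line to line, and do not depend on $L$, $u_0$ or the small parameter
$\eps$. We write $f\asymp g$ for $cg\le f\le Cg$. We use the following general
facts.

\paragraph{Solutions and order.}
Let $X_t=\sqrt{2\eps}\int_0^t\e^{(t-s)\Delta}\dd W_s$. Equation~\eqref{spde} has
a unique global mild solution, which is a continuous strong Markov process in
$E$~\cite{DPZ,Cer}. It equals $v+X$, where
\begin{equation}\label{rpde}
 \partial_tv=\Delta v-U'(v+X),\qquad v_0=u_0 .
\end{equation}
On bounded time intervals, it depends continuously on $(u_0,X,L)$ in the uniform
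topology. By the maximum principle for~\eqref{rpde}, ordered initial conditions
give ordered solutions when the noise is the same.

\paragraph{Gaussian measures.}
We use the theorems of Cameron--Martin, Fernique and Anderson~\cite{Bog}. The
symbol $\dd u=\prod_k(\nu_k/2\pi\eps)^{1/2}\,\dd\ip u{e_k}$ is given a meaning by
declaring
\[
 \exp\{-\ip u{(-\Delta+U''(u_-))u}/2\eps\}\,\dd u
\]
to be the centred Gaussian probability measure on $E$ with covariance
$\eps(-\Delta+U''(u_-))^{-1}$. Each measure below is this one times a continuous
density, and likewise on subspaces spanned by Fourier modes. The Cameron--Martin
theorem says that $\dd u$ is invariant under translation by elements of $H^1$.
If $\mathcal A$ is positive definite with eigenvalues $a_k$, and differs from
$-\Delta$ by a bounded multiplication operator and an operator of finite rank,
then
\begin{equation}\label{gauss}
 \int\e^{-\ip u{\mathcal Au}/2\eps}\,\dd u=\prod_k(\nu_k/a_k)^{1/2}.
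\end{equation}

\paragraph{The Gibbs measure.}
Let $\mu(\dd u)=\e^{-V[u]/\eps}\dd u$. By U3, its density with respect to the
Gaussian measure is $\e^{-P/\eps}$, with $P$ continuous and bounded below.
Schilder's theorem and Varadhan's lemma~\cite{DZ} therefore give, for closed
$D\subset E$,
\begin{equation}\label{ldp}
 \limsup_{\eps\to0,\ L\to L_0}\eps\log\mu(D)\le-\inf_DV\big|_{L=L_0}.
\end{equation}
(To let $L$ vary, dilate to $[0,1]$ and use the reference covariance
$\eps L(1-\Delta)^{-1}$.)

\paragraph{Reversibility.}
The process is $\mu$-symmetric, and its Dirichlet form is the closure of
$\cE(f)=\eps\int\norm{\nabla f}_2^2\,\dd\mu$ on smooth bounded functions, with
bounded derivatives, of finitely many Fourier coefficients. Indeed, the diffusion
associated with this closure solves~\eqref{spde} weakly~\cite{AR}, and pathwise
uniqueness holds because $U''$ is bounded below; see also~\cite{DPT}. For a
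Lipschitz function $f$ on $L^2$, let
$\lip f(u)=\limsup_{v,w\to u}|f(v)-f(w)|/\norm{v-w}_2$. If $f$ is also bounded,
then
\begin{equation}\label{lip}
 f\in\dom\cE\qquad\text{and}\qquad\cE(f)\le\eps\int(\lip f)^2\,\dd\mu .
\end{equation}
To see this, compose $f$ with Fourier projections, and use the lower
semicontinuity of $\cE$ and the upper semicontinuity of $\lip f$.

\subsection{Potential theory}

For $r<|u_-|/2$, put $a=u_--r$ and $b=u_-+r$. We work with the open sets
\[
 A=\{u\in E:a<u<b\},\qquad B=\{u\in E:u>u_+-\rho\},
\]
their hitting times $\tau_A,\tau_B$, and the functions
\[
 h(u)=\bP^u\{\tau_A<\tau_B\},\qquad
 G\varphi(u)=\E^u\int_0^{\tau_B}\varphi(u_t)\,\dd t,\qquad
 w_B(u)=G1(u)=\E^u[\tau_B].
\]
Since $B$ is an increasing set, \emph{$w_B$ is a decreasing function}. For a
closed set $D$, the strong Markov property gives
\begin{equation}\label{occ}
 \inf_{u\in D}\bP^u\{\tau_B\le t_0\}\ge p\quad\Longrightarrow\quad
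 G\one_D\le t_0/p .
\end{equation}
Indeed, start a trial of duration $t_0$ whenever the process is in $D$ and no
trial is running. The mean number of trials before $\tau_B$ is at most $1/p$.

Call $f\in\dom\cE$ \emph{admissible} if $f=1$ a.e.\ on $A$ and $f=0$ a.e.\ on
$B$, and let $\capa=\inf\{\cE(f):f\text{ admissible}\}$. The next lemma is the
classical capacity formula. We include a proof by penalisation, which needs no
regularity theory.

\begin{lemma}[Capacity formula]\label{lem_pot}
The function $h$ is admissible and $\cE(h)=\capa$. For bounded measurable
$\varphi\ge0$,
\begin{equation}\label{magic}
 \capa\cdot\inf_AG\varphi\le\int\varphi h\,\dd\mu\le\capa\cdot\sup_AG\varphi .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal D_B=\{f\in\dom\cE:f=0\text{ a.e.\ on }B\}$. For $\lambda>0$, the
Feynman--Kac formula shows that
$f_j(u)=\E^u\int_0^\infty\varphi(u_t)
\exp\{-\lambda t-j\int_0^t\one_B(u_s)\dd s\}\dd t$ solves
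\[
 \cE(f_j,f)+\int(\lambda+j\one_B)f_jf\,\dd\mu=\int\varphi f\,\dd\mu
 \qquad\text{for all }f\in\dom\cE.
\]
The $f_j$ have bounded energy. As $B$ is open and paths are continuous, they
decrease to
$G_\lambda\varphi=\E^\cdot\int_0^{\tau_B}\e^{-\lambda t}\varphi(u_t)\dd t$. Hence
$G_\lambda\varphi\in\mathcal D_B$, and
$\cE(G_\lambda\varphi,f)=\int(\varphi-\lambda G_\lambda\varphi)f\,\dd\mu$ for
$f\in\mathcal D_B$. In particular $G_\lambda$ is symmetric, and so is $G$ on
nonnegative functions. If $G\varphi$ is bounded, then
$G\varphi=G_1(\varphi+G\varphi)$, so that
\begin{equation}\label{green}
 G\varphi\in\mathcal D_B,\qquad\cE(G\varphi,f)=\int\varphi f\,\dd\mu
 \quad\text{for }f\in\mathcal D_B .
\end{equation}

Adding a large constant drift and using Girsanov's theorem, we see that
$\bP^a\{\tau_B\le1\}>0$. By comparison and~\eqref{occ}, the time
$\theta=\int_0^{\tau_B}\one_A(u_t)\dd t$ is a.s.\ finite. Set
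\[
 h_j(u)=\E^u[1-\e^{-j\theta}],\qquad\varphi_j=j\one_A(1-h_j),\qquad
 c_j=\int\varphi_j\,\dd\mu .
\]
Then $h_j\uparrow h$, because $A$ is open. Moreover
$1-\e^{-j\theta}=\int_0^{\tau_B}j\one_A(u_t)
\exp\{-j\int_t^{\tau_B}\one_A(u_s)\dd s\}\dd t$, so the Markov property gives
$h_j=G\varphi_j$. By~\eqref{green}, $\cE(h_j)\le c_j$, and $c_j=\cE(h_j,f)$ for
every admissible $f$. Such $f$ exist by~\eqref{lip}. The Cauchy--Schwarz
inequality yields $\cE(h_j)\le c_j\le\capa$. By lower semicontinuity, $h$ is
admissible with $\cE(h)\le\liminf c_j$. Therefore $c_j\to\cE(h)=\capa$. Finally,
$\int\varphi h_j\,\dd\mu=\int\varphi_jG\varphi\,\dd\mu$ and $\varphi_j$ vanishes
outside $A$. Letting $j\to\infty$ proves~\eqref{magic}.
\end{proof}

\subsection{Proof of the main results}

The three propositions below hold for sufficiently small $r$, whose size does
not depend on $\rho$. They are proved in
Sections~\ref{sec_apr}--\ref{sec_time}.

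\begin{prop}[Initial condition and target]\label{prop_start}
We have $w_B(a)\le(1+\e^{-c/\eps})w_B(b)$. If $a\le u_0\le b$, then
\[
 w_B(b)\le\E^{u_0}[\tau_+]\le(1+\e^{-c/\eps})w_B(a)+C .
\]
\end{prop}

\begin{prop}[Capacity]\label{prop_cap}
With $\cT$ as in Theorems~\ref{thm_N} and~\ref{thm_P},
$\capa=\cT^{-1}\e^{-V^*/\eps}[1+O(\delta)]$.
\end{prop}

\begin{prop}[Mass of the equilibrium potential]\label{prop_mass}
We have $\int h\,\dd\mu=\e^{-V_-/\eps}[1+O(\sqrt\eps)]$.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm_N} and~\ref{thm_P}]
Formula~\eqref{magic} with $\varphi=1$ and the monotonicity of $w_B$ give
\[
 w_B(b)\le\frac1{\capa}\int h\,\dd\mu\le w_B(a).
\]
By Propositions~\ref{prop_cap} and~\ref{prop_mass}, the middle term is
$\cT\e^{\Gamma/\eps}[1+O(\delta)]$. It is exponentially large, since $\Gamma>0$ by
Lemma~\ref{lem_land} below. By Proposition~\ref{prop_start}, $w_B(a)$, $w_B(b)$ and
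$\E^{u_0}[\tau_+]$ all agree with it up to an exponentially small relative error.
\end{proof}

\section{Deterministic system}\label{sec_det}

\subsection{The energy landscape}

Let $\cB_\pm\subset E$ be the basins of attraction of $u_\pm$ for the noiseless
flow, and let $\Sigma=E\setminus(\cB_-\cup\cB_+)$. By comparison with constant
solutions, all negative functions lie in $\cB_-$ and all positive functions lie
in $\cB_+$. Hence the basins are open, $\cB_-$ is a decreasing set and $\cB_+$ is
an increasing set. Convergence to $u_\pm$ is uniform on compact subsets of
$\cB_\pm$.

\begin{lemma}[Lowest points between the basins]\label{lem_land}
The minimum of $V$ on $\Sigma$ is attained exactly on $S$, and $V^*>V_-$. If
$u^*\in S$ and $\phi>0$ is the ground state of the Hessian at $u^*$, then
$u^*\pm t\phi\in\cB_\pm$ for all $t>0$.
\end{lemma}

\begin{proof}
The set $\Sigma$ is closed, forward invariant and contains $0$. So $V$ has a
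minimiser $u$ on $\Sigma$. It is stationary, as otherwise the flow would lower its
energy. Thus $u_-<u<u_+$. Let $\phi>0$ be the ground state of
$\cH_u=-\Delta+U''(u)$.

Suppose that $u\notin S$. We claim that $\cH_u$ has two negative eigenvalues. If
$u=0$, then $L>\Lc$ and $\lambda_0,\lambda_1<0$. Otherwise $u$ has at least $2d$
monotone pieces. The restrictions of $u'$ to two of them, extended by zero, span
a plane in $H^1$ on which the quadratic form of $\cH_u$ vanishes. This plane
contains a nonzero $v\perp\phi$. If the second eigenvalue were nonnegative, $v$
would solve $\cH_uv=0$ with the b.c. But $v$ and $v'$ would then have a common
zero, at $x=0$ if $d=1$ and on a third piece if $d=2$. This is impossible, and the
claim follows.

Whether or not $u\in S$, the lowest eigenvalue is thus negative. For small $t>0$
we have $V[u\pm t\phi]<V[u]$, so each of $u\pm t\phi$ lies in a basin. The
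solution from $u+t\phi$ stays above $u$, and the one from $u-t\phi$ stays below
$u$. Hence $u\pm t\phi\in\cB_\pm$, and this extends to all $t>0$ by monotonicity.
In particular $V_-\le V[u-t\phi]<V[u]$ for small $t$.

If there were two negative eigenvalues, a small circle around $u$ would join
$u-t\phi$ to $u+t\phi$ within $\{V<V[u]\}$, and so without meeting $\Sigma$. This
is absurd. Hence $u\in S$, and the rest follows by symmetry.
\end{proof}

\subsection{A foliation adapted to the unstable direction}

Write $\hat u_0=\ip u{e_0}$, and let $\hat u_1\in\R^d$ have the components
$\ip u{e_1}$ and, if $d=2$, $\ip u{e_{-1}}$. Let $E_\perp$ be the subspace of $E$
where $\hat u_0=0$ and $\hat u_1=0$. The symmetries of the problem are the
reflection $x\mapsto L-x$ if $d=1$, and the translations if $d=2$. They act on
$\hat u_1$ by a sign change or by rotations. For $y\in\R^d\setminus\{0\}$, let
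$g_y$ be the symmetry that takes the positive first axis to the ray through $y$,
and let $g_0$ be the identity. A real number $z$ also denotes the corresponding
point of the first axis.

From now on, $u^*$ is the transition state that is a cosine series and is
nonincreasing on $[0,L/d]$. Let $y_*=\ip{u^*}{e_1}$, which is positive for
$L>\Lc$. Let $\kappa=|\mu_0|$, and let $n^*$ be the ground state of $\cH$,
normalised by $\ip{n^*}{e_0}=1$. It is a cosine series as well. Put
\[
 \psi=\frac{n^*-e_0}{y_*}\quad\text{if }L>\Lc,\qquad
 \psi=-\frac{U'''(0)}{\sqrt L}\,e_1\quad\text{if }L\le\Lc .
\]

\begin{lemma}\label{lem_cont}
The functions $u^*,\psi\in C^2$ depend continuously on $L$, and
$u^*/y_*\to e_1$ as $L\downarrow\Lc$.
\end{lemma}

\begin{proof}
Continuity of $u^*$ follows from Assumption~\ref{ass_T}, and only the limit
$L\downarrow\Lc$ remains to be checked. There $u^*/u^*(0)$ solves
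$v''=(U'(u^*)/u^*)v$ with $v(0)=1$ and $v'(0)=0$. It thus tends to $\cos x$, so
$u^*/y_*\to e_1$. With $P$ the projection onto $e_0^\perp$, the equation
$\cH n^*=-\kappa n^*$ gives
\[
 -\Delta\psi+P[(U''(u^*)+\kappa)\psi]=-y_*^{-1}P[U''(u^*)e_0].
\]
The right-hand side tends to $-U'''(0)\Lc^{-1/2}e_1$, while
$U''(u^*)+\kappa\to0$ uniformly. Since $-\Delta e_1=e_1$ at $L=\Lc$, the result
follows.
\end{proof}

With $\beta=\ip\psi{e_1}$, define
\begin{equation}\label{slow}
 y(u)=\frac{\hat u_1}{1+\beta(\hat u_0-\hat u^*_0)},\qquad
 n(y)=e_0+|y|\,g_y\psi,\qquad\phi(y)=\frac{n(y)}{\norm{n(y)}_2}.
\end{equation}
Near $S$, the level set $\{u:y(u)=y\}$ is a piece of an affine space, which we
call a \emph{leaf}. Its direction space is
\[
 N_y=\{w:\hat w_1=\beta\hat w_0\,y\}=\R\,n(y)\oplus E_\perp .
\]
The purpose of~\eqref{slow} is that $n(y_*)=n^*$, so the leaf through $u^*$
contains the unstable direction $\phi=\phi(y_*)$. Every $w\in N_{y_*}$ has a
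unique representation $w=\xi\phi+v-\ip v\phi\phi$ with $\xi\in\R$ and
$v\in E_\perp$, and then
\begin{equation}\label{Q}
 \ip w{\cH w}=-\kappa\xi^2+Q(v),\qquad Q(v)=\ip v{\cH v}+\kappa\ip v\phi^2 .
\end{equation}

We claim that $Q(v)\ge c\norm v_{H^1}^2$ on $E_\perp\cap H^1$. As $\cH\ge0$ on
$\phi^\perp$, we have $Q\ge0$, and $Q(v)=0$ forces
$w=v-\ip v\phi\phi\in\ker\cH$. This kernel is trivial, or is spanned by the first
Fourier modes (if $L=\Lc$), or by $(u^*)'$ (if $d=2$ and $L>\Lc$). In each case
$\hat w_0=0$, whence $w=v\in E_\perp$. But nonzero elements of the kernel have
$\hat w_1\ne0$, so $v=0$. Since $Q$ is a compact perturbation of
$\norm\cdot_{H^1}^2$, the claim holds at $L_0$, and by continuity near $L_0$.

The Hessian of $V$ along the leaf is thus uniformly nondegenerate, even in the
critical case. Apply the implicit-function theorem in $H^1$. For
$\bigl||y|-y_*\bigr|\le\eta$, with $\eta>0$ small and independent of $L$, the
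restriction of $V$ to the leaf has a locally unique critical point $m(y)$. The map
$m$ is equivariant, of class $C^2$, and $m(y_*)=u^*$. Since $-m''+U'(m)$ is a
trigonometric polynomial, $m(y)$ is a $C^2$ function that satisfies the b.c.

The \emph{reduced potential} $F(y)=V[m(y)]$ is radial, and
\[
 \nabla V[m(y)]=\sum_i\partial_iF(y)\,\nabla y_i(m(y)),
\]
because both sides annihilate $N_y$ and agree on the $\partial_im$. Also, $F$ is
as smooth as $U$, uniformly in $L$, since its first derivatives are derivatives
of $V$ at $m(y)$ in smooth transverse directions. Differentiating the last
identity at $y=y_*$, where $\nabla F=0$, we get
\begin{equation}\label{schur}
 \cH\,\partial_im=\sum_j\partial_i\partial_jF\;\nabla y_j .
\end{equation}
So, at $y_*$, the vectors $\partial_im$ are $\cH$-orthogonal to $N_{y_*}$, and in
particular
\begin{equation}\label{orth}
 \ip{\partial_im}\phi=0,\qquad
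 \ip{\partial_im}{\cH\,\partial_jm}=\partial_i\partial_jF .
\end{equation}

\subsection{The reduced potential}

Primes on $F$ and $m$ now denote derivatives along the first axis. We compare $F$
with the radial function $F_0$ on $\R^d$ given by
\[
 F_0(z)=\begin{cases}
 \frac12\lambda_1z^2&\text{if }L_0<\Lc,\\[2pt]
 \frac12\lambda_1z^2+C_4z^4&\text{if }L\le\Lc=L_0,\\[2pt]
 q\,(z^2-y_*^2)^2,\quad q=F''(y_*)/(8y_*^2),&\text{if }L>\Lc .
 \end{cases}
\]

\begin{lemma}[Shape of the reduced potential]\label{lem_F}
If $L>\Lc$, then $q\asymp1$ and $y_*^2\asymp|\lambda_1|$. In all cases, for
$z\ge0$ with $|z-y_*|\le\eta$,
\begin{equation}\label{F}
 F(z)-V^*=F_0(z)\,[1+O(|z-y_*|)].
\end{equation}
In the critical case with $L>\Lc$, the ratios $q/C_4$ and $F''(y_*)/\mu_1$ and
the norms $\norm{\partial_im(y_*)}_2$ are all $1+O(y_*)$.
\end{lemma}

\begin{proof}
If $L_0>\Lc$, then $m'(y_*)$ is a nonzero cosine series orthogonal to $\phi$. So
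$F''(y_*)>0$ by~\eqref{orth} and Assumption~\ref{ass_N}. If $L_0<\Lc$, then
$m'(0)$ is $\cH$-orthogonal to $e_0$ and $E_\perp$, so $m'(0)=e_1$ and
$F''(0)=\lambda_1$. In both cases \eqref{F} is Taylor's formula.

In the critical case, let $\omega=1-\beta\hat u_0^*$, which is $1+O(y_*)$ by
Lemma~\ref{lem_cont}. We have $m(0)=0$, and the same orthogonality argument at the
critical point $0$ gives $m'(0)=\omega e_1$. Thus
$m(z)=te_0+(\omega+\beta t)ze_1+v$, with $t$ and $v\in E_\perp$ of order $z^2$.
For such $t$ and $v$, the identity $e_1^2=L^{-1/2}(e_0+e_2/\sqrt2)$ gives
\begin{align*}
 V={}&\frac12\lambda_1\omega^2z^2+\lambda_1\omega\beta tz^2-\frac12t^2
 +\frac12\ip v{(-\Delta-1)v}\\
 &+\frac{U'''(0)\omega^2z^2}{2\sqrt L}\Bigl(t+\frac{\ip v{e_2}}{\sqrt2}\Bigr)
 +\frac{U^{(4)}(0)\omega^4z^4}{16L}+O(|z|^5).
\end{align*}
Taking the critical value in $(t,v)$, we find
\begin{equation}\label{taylor}
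 F(z)=\tfrac12\lambda_1\omega^2z^2+[C_4\omega^4+O(|\lambda_1|)]z^4+O(|z|^5).
\end{equation}
If $L\le\Lc$, then $\omega=1$ and \eqref{F} follows.

Let $L>\Lc$. As $F\in C^5$, the expansion~\eqref{taylor} may be differentiated.
The equation $F'(y_*)=0$ gives $|\lambda_1|\asymp y_*^2$, and hence
$F^{(4)}(z)=24C_4+O(|z|+y_*)$. The function $F-V^*$ has double zeros at $\pm y_*$.
Therefore $F(z)-V^*=\tilde q(z)(z^2-y_*^2)^2$, where $\tilde q(z)$ is the divided
difference of $F$ at $y_*,y_*,-y_*,-y_*,z$. It is the average of $F^{(4)}/24$ over
uniformly distributed convex combinations of these five points. So $\tilde q$ is
uniformly Lipschitz, and $q=\tilde q(y_*)=C_4+O(y_*)$. This proves~\eqref{F}.

Finally, $\partial_im(y_*)=\partial_im(0)+O(y_*)$ has norm $1+O(y_*)$. As
$\cH=-\Delta-1+O(y_*)$, the eigenvalue $\mu_1$ has a cosine eigenfunction
$e_1+O(y_*)$. Take its scalar product with the identity
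$\cH m'=F''(y_*)\nabla y_1$ from~\eqref{schur}. Since $m'(y_*)$ and
$\nabla y_1(u^*)$ are also $e_1+O(y_*)$, we get
$\mu_1=F''(y_*)[1+O(y_*)]$.
\end{proof}

\subsection{Coordinates near the transition states}

For $y\in\R^d$ with $z=|y|$ close to $y_*$, $\xi\in\R$ and $v\in E_\perp$, set
\begin{equation}\label{chart}
 u=g_y\bigl[m(z)+\xi\phi(z)+v-\ip v{\phi(z)}\phi(z)\bigr].
\end{equation}
The coordinates are recovered from $u$ through $y=y(u)$ and
$\xi=\ip{u-m(y)}{\phi(y)}$. These formulas define $\xi$ on an $L^2$-neighbourhood
of $S$. It is Lipschitz there, because $\psi\in H^1$ makes
$y\mapsto\phi(y)\in L^2$ Lipschitz. Let
\[
 \varrho=|z-y_*|+|\xi|+\norm v_\infty,\qquad
 \cC=\{|z-y_*|\le\eta,\ |\xi|\le\eta,\ \norm v_\infty\le\eta\}.
\]
We identify the box $\cC$ with its image, which is a neighbourhood of $S$ in $E$.

\begin{lemma}[Local expansion]\label{lem_exp}
In $\cC$ we have
\begin{equation}\label{exp}
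 V[u]=V^*+F_0(z)-\frac\kappa2\xi^2+\frac12Q(v)+R,\qquad
 |R|\le C\varrho\,\bigl(F_0(z)+\xi^2+\norm v_\infty^2\bigr),
\end{equation}
where $R$ extends continuously from $v\in H^1$ to $v\in E_\perp$. Furthermore,
$\partial_\xi^2V=-\kappa+O(\varrho)$ and $\lip\xi\le1+C\varrho$.
\end{lemma}

\begin{proof}
By symmetry, let $y=z$. The vector $w=u-m(z)$ lies in $N_z$, and
$m(z)=u^*+O(|z-y_*|)$. Taylor's formula for $U$ gives
$V[u]=F(z)+\frac12\ip w{\cH w}+O(\varrho\norm w_\infty^2)$. Replacing $\phi(z)$ by
$\phi$ changes $w$ by a function that satisfies the b.c.\ and has $C^2$-norm
$O(|z-y_*|(|\xi|+\norm v_\infty))$. So \eqref{exp} follows from~\eqref{Q}
and~\eqref{F}, and no error term contains a derivative of $v$. Next,
$\partial_\xi^2V=\ip{\phi(z)}{(-\Delta+U''(u))\phi(z)}=-\kappa+O(\varrho)$.
Lastly, the definition of $\xi$ gives
\[
 \lip\xi\le1+C\norm{u-m(y)}_2+C\sum_i|\ip{\partial_im(y)}{\phi(y)}|,
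\]
and the sum is $O(|z-y_*|)$ by~\eqref{orth}.
\end{proof}

\section{A priori estimates}\label{sec_apr}

\subsection{Following the deterministic flow}

\begin{lemma}\label{lem_tube}
Let $\cK\subset E$ be compact and $t_0,\theta>0$. There is a neighbourhood $D$ of
$\cK$ such that, for $u_0\in D$ and with probability at least $1-\e^{-c/\eps}$,
the solution stays up to time $t_0$ within uniform distance $\theta$ of a
noiseless solution started in $\cK$.
\end{lemma}

\begin{proof}
By continuity of the solution map and compactness, the conclusion holds whenever
$\dist(u_0,\cK)$, $|L-L_0|$ and $\sup_{t\le t_0}\norm{X_t}_\infty$ are smaller
than some constant. Now apply Fernique's theorem to $X/\sqrt\eps$.
\end{proof}

\begin{cor}\label{cor_h}
Every compact subset of $\cB_-$ has a neighbourhood on which
$h\ge1-\e^{-c/\eps}$. Every compact subset of $\cB_+$ has an open neighbourhood
$D$ on which $h\le\e^{-c/\eps}$, and such that $G\one_D\le C$ on $E$.
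\end{cor}

\begin{proof}
The noiseless solutions from a compact subset of $\cB_-$ are all close to $u_-$
at some time $t_0$. Until then they fill a compact subset of $\cB_-$, which has
positive distance from $\overline B\subset\cB_+$. So Lemma~\ref{lem_tube} gives
the first claim. The second follows in the same way, with the help
of~\eqref{occ}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_start}}

\paragraph{Comparing the two initial conditions.}
Let $b_0=u_-/2\ge b$, let $\tau_a$ be the first time at which $u_t\le a$, and put
$p_0=\bP^{b_0}\{\tau_B<\tau_a\}$. Monotonicity and the strong Markov property give
\[
 w_B(b)\ge w_B(b_0)\ge(1-p_0)\,w_B(a).
\]
So we must show that $p_0\le\e^{-c/\eps}$.

The noiseless solution from $b_0$ is constant in space and decreases strictly to
$u_-$. By Lemma~\ref{lem_tube}, with probability at least $1-\e^{-c_1/\eps}$ we
have $u_t<0$ for $t\le1$ and $u_1\le b_0$. Here $c_1$ depends neither on $r$ nor
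on $\rho$. By comparison, the same is true for every initial condition below
$b_0$.

Choose an integer $t_1$ such that the noiseless solution from $b_0$ is below $b$
at time $t_1-1$. During $[t_1-1,t_1]$, add the drift $-C_1r$, where
$C_1=4+2\max_{[2u_-,0]}|U''|$. Within distance $2r$ of $u_-$, the modified
noiseless solution has velocity at most $-4r$, so it reaches $u_--2r$ before time
$t_1$. By the proof of Lemma~\ref{lem_tube}, the modified process has
$\tau_a\le t_1$ with probability at least $1/2$. Its Girsanov density has second
moment $\e^{C_1^2r^2L/2\eps}$. The Cauchy--Schwarz inequality therefore gives
\[
 p_1:=\bP^{b_0}\{\tau_a\le t_1\}\ge\tfrac14\e^{-C_1^2r^2L/2\eps}.
\]

Except with probability $t_1\e^{-c_1/\eps}$, the process from $b_0$ avoids $B$
until time $t_1$ and satisfies $u_{t_1}\le b_0$. As $\bP^u\{\tau_B<\tau_a\}$
increases with $u$, restarting at time $t_1$ yields
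$p_0\le t_1\e^{-c_1/\eps}+(1-p_1)p_0$. Hence $p_0\le t_1\e^{-c_1/\eps}/p_1$, which
is exponentially small once $C_1^2r^2L<c_1$.

\paragraph{From $B$ to the ball.}
Since $\tau_B\le\tau_+$, we have $\E^{u_0}[\tau_+]\ge w_B(u_0)\ge w_B(b)$.

For the upper bound, use U3 to choose $x_0,c_0>0$ with $U'(x+s)\ge c_0x^3$ for
$x\ge x_0$ and $|s|\le1$. While $\norm{X_t}_\infty\le1$, the function
$x_0+(2c_0t)^{-1/2}$ is a supersolution of~\eqref{rpde}. So there is a constant
$x_1>0$ such that $u_1\le x_1$ with probability at least $1-\e^{-c/\eps}$,
whatever the initial condition.

Now start from any point of $\overline B$. Bound the solution from below by the
one started from $u_+-\rho$ at time $0$, and from above by the one started from
$x_1$ at time $1$. Both constants lie in $\cB_+$. By Lemma~\ref{lem_tube}, there
is a $t_0$ such that, with probability at least $1-\e^{-c/\eps}$,
\[
 u_t>0\quad\text{for }t\le t_0\qquad\text{and}\qquad
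 \norm{u_{t_0}-u_+}_\infty<\rho .
\]
End this attempt at time $t_0$, or earlier if $\min u_t$ reaches $0$. After a
failure the state is nonnegative, so it returns to $\overline B$ in mean time at
most $w_B(a)$. Thus $M_j=\sup_{u\in\overline B}\E^u[\min\{\tau_+,j\}]$ satisfies
\[
 M_j\le t_0+\e^{-c/\eps}\,[w_B(a)+M_j].
\]
Letting $j\to\infty$, we obtain
$\E^{u_0}[\tau_+]\le w_B(a)+2t_0+2\e^{-c/\eps}w_B(a)$ for all $u_0\ge a$.\qed

\section{Estimating the capacity}\label{sec_cap}

We prove in this section that
\begin{equation}\label{capZ}
 \capa=\frac\kappa{2\pi}\,Z\,\e^{-V^*/\eps}\,[1+O(\delta)],
\end{equation}
where
\begin{equation}\label{Z}
 Z=\frac N{(2\pi\eps)^{d/2}}\int_{\R^d}\e^{-F_0(y)/\eps}\dd y,\qquad
 N=\frac{\nu_1^{d/2}}{\norm{n^*}_2}\sqrt{\frac{\nu_0}\kappa}
 \int_{E_\perp}\e^{-Q(v)/2\eps}\dd v .
\end{equation}
By scaling, $N$ does not depend on $\eps$, and $N\asymp1$. The value of $Z$ is
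computed in Section~\ref{ssec_pref}.

\subsection{The Gibbs measure near the transition states}

Let $\bQ$ be the product probability measure proportional to
\[
 \e^{-F_0(y)/\eps}\dd y\cdot\e^{-\kappa\xi^2/2\eps}\dd\xi\cdot
 \e^{-Q(v)/2\eps}\dd v .
\]
The change of variables~\eqref{chart} can be made in three steps. First replace
$\hat u_1$ by $y$, with Jacobian $(1+\beta(\hat u_0-\hat u_0^*))^d$. For fixed
$(y,\hat u_0)$, the $E_\perp$-component of $u$ is obtained from $v$ by a
Cameron--Martin translation and a symmetry, which preserve $\dd v$. For fixed
$(y,v)$, we have $\dd\hat u_0=\dd\xi/\norm{n(y)}_2$. Hence \eqref{exp} gives, in
$\cC$,
\begin{equation}\label{density}
 \dd\mu=Z\e^{-V^*/\eps}\,J\,\e^{(\kappa\xi^2-R)/\eps}\,\dd\bQ,\qquad
 J=1+O(\varrho).
\end{equation}
Both bounds on the capacity use the following estimate, with opposite signs.

\begin{lemma}[Laplace estimate]\label{lem_lap}
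We have $Z\ge c$ and $\int\varrho\,\dd\bQ\le C\delta$. If $\eta$ is small enough,
then
\[
 \int_\cC[1+O(\varrho)]\,\e^{\pm R/\eps}\,\dd\bQ=1+O(\delta).
\]
\end{lemma}

\begin{proof}
Let $t=|z-y_*|$. By Lemma~\ref{lem_F}, $F_0\asymp|\lambda_1|t^2+t^4$ for $z\ge0$,
the last term being absent if $L_0<\Lc$. The definition of $\delta$ then shows
that $F_0/\eps\ge c(t/\delta)^2-C$ everywhere, and that $F_0/\eps\le C$ for
$t\le\delta$. Consequently, for $j=0,1$,
\[
 \int_{\R^d}t^j\e^{-F_0/2\eps}\dd y\le C\delta^{j+1}(y_*+\delta)^{d-1},\qquad
 \int_{\R^d}\e^{-F_0/\eps}\dd y\ge c\,\delta\,(y_*+\delta)^{d-1}.
\]
Since $\delta\ge c\sqrt\eps$, the second bound gives $Z\ge c$. Under $\bQ$, the
pair $(\xi,v)/\sqrt\eps$ is Gaussian with a law that does not depend on $\eps$.
Its sup norm has Gaussian tails by Fernique's theorem, uniformly in $L$ by
Anderson's inequality and the coercivity of $Q$. So, with
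$\Upsilon=(F_0+\xi^2+\norm v_\infty^2)/\eps$, there is a $c_2>0$ such that
\[
 \int\varrho\,\e^{c_2\Upsilon}\,\dd\bQ\le C\delta .
\]
In $\cC$, \eqref{exp} gives
$|\e^{\pm R/\eps}-1|\le C\varrho\Upsilon\e^{3C\eta\Upsilon}$, which is
$O(\varrho\,\e^{c_2\Upsilon})$ for small $\eta$. Outside $\cC$ we have
$\varrho>\eta$, so $\bQ(\cC)=1-O(\delta)$ by Markov's inequality.
\end{proof}

We now fix $\eta$, small enough for this lemma and for the two consequences of
Lemma~\ref{lem_exp} used next: in $\cC$, the energy is concave in $\xi$, and at
$\xi=0$ it exceeds $V^*$ except on $S$.

\subsection{Upper bound}

We first extend $\xi$ to a global function that separates the wells. Take
$L=L_0$, and let $K=\{V\le V^*\}$ and $K_\pm=K\cap\cB_\pm$. By
Lemma~\ref{lem_land}, $K$ is the disjoint union of $K_-$, $S$ and $K_+$. The sets
$K_\pm\cup S$ are compact.

By the same lemma, $S$ has an open neighbourhood $\cO\subset\cC$ such that
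changing the coordinate $\xi$ of any $u\in\cO$ to $\pm\eta$ gives a point of
$\cB_\pm$. We claim that
\begin{equation}\label{sign}
 \pm\xi>0\qquad\text{on }K_\pm\cap\cO .
\end{equation}
A point $u\in(K\cap\cO)\setminus S$ has $\xi(u)\ne0$, say $\xi(u)>0$. On the line
through $u$ with fixed $(y,v)$, the energy is concave, at least $V^*$ at $\xi=0$,
and at most $V^*$ at $u$. So the segment from $u$ to $\xi=\eta$ lies in $K$. It
misses $S$, hence $\Sigma$, and it ends in $\cB_+$. Thus $u\in K_+$. The case
$\xi(u)<0$ is symmetric, which proves~\eqref{sign}.

Let $\chi$ be a $[0,1]$-valued Lipschitz function of the $L^2$-distance to $S$,
equal to $1$ when this distance is small. We choose its support so small that it
lies in the domain of $\xi$, misses $A\cup B$, and meets $K$ only inside $\cO$.
The last condition can be met because the $L^2$ and uniform topologies agree on
the compact set $K$. With distances taken in $L^2$, define the Lipschitz function
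\[
 \zeta=\chi\,\xi+(1-\chi)\bigl[\dist(\cdot,K_-\cup A)-\dist(\cdot,K_+\cup B)\bigr].
\]
The $L^2$-closures of $A$ and $B$ within $E$ lie in $\cB_-$ and $\cB_+$
respectively. Together with~\eqref{sign}, this shows that $\pm\zeta>0$ on
$K_\pm$, that $\zeta\le-c$ on $A$, and that $\zeta\ge c$ on $B$.

Let $\cO'\subset E$ be a small open neighbourhood of $S$, so that $\zeta=\xi$ on
an $L^2$-neighbourhood of $\cO'$. Since $K\setminus\cO'$ is compact, there is an
$\eta_0>0$ such that $\{|\zeta|\le2\eta_0\}$ misses $A$, $B$ and
$K\setminus\cO'$. On the closed set $\{|\zeta|\le2\eta_0\}\setminus\cO'$ we then
have $\inf V>V^*$. For $L$ near $L_0$, we keep all these choices and only update
$\xi$. This changes $\zeta$ by less than $\eta_0$, and $\cO'$ stays inside $\cC$.
By~\eqref{ldp},
\begin{equation}\label{far}
 \mu(\{|\zeta|\le\eta_0\}\setminus\cO')\le\e^{-(V^*+c)/\eps}.
\end{equation}

Take $f=f_\eps\circ\zeta$, where the continuous function $f_\eps$ equals $1$ on
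$(-\infty,-\eta_0]$, equals $0$ on $[\eta_0,\infty)$, and has derivative
proportional to $\e^{-\kappa t^2/2\eps}$ in between. There
$\eps f_\eps'(t)^2=\frac\kappa{2\pi}\e^{-\kappa t^2/\eps}[1+O(\e^{-c/\eps})]$. The
function $f$ is admissible. By~\eqref{lip}, \eqref{far}, \eqref{density} and
Lemma~\ref{lem_exp},
\[
 \capa\le\cE(f)\le\frac\kappa{2\pi}\,\e^{-V^*/\eps}[1+O(\e^{-c/\eps})]
 \Bigl(Z\int_\cC(1+C\varrho)\e^{-R/\eps}\dd\bQ+C\e^{-c/\eps}\Bigr).
\]
Lemma~\ref{lem_lap} gives the upper bound in~\eqref{capZ}.

\subsection{Lower bound}

Let $\bQ'$ be the law of $(y,v)$ under $\bQ$. For $\eta'\le\eta$, let
$\cC'=\{|z-y_*|\le\eta',\ \norm v_\infty\le\eta'\}$ and
\[
 \cI(f)=\int_{\cC'}\frac2\eta\int_{\eta/2}^\eta
 \bigl[f(y,-t,v)-f(y,t,v)\bigr]\,\dd t\,\dd\bQ' .
\]
If $f$ is a smooth function of finitely many modes, the bracket is at most
$\int_{-\eta}^\eta\norm{\nabla f}_2\,\dd\xi$, because $\partial_\xi u=\phi(y)$ is
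a unit vector. By the Cauchy--Schwarz inequality, \eqref{density} and
Lemma~\ref{lem_lap},
\begin{align*}
 \cI(f)^2&\le\frac{2\pi\eps}\kappa
 \Bigl(\int_\cC\norm{\nabla f}_2\,\e^{\kappa\xi^2/2\eps}\dd\bQ\Bigr)^2\\
 &\le\frac{2\pi}\kappa\,\frac{\cE(f)}{Z\e^{-V^*/\eps}}
 \int_\cC J^{-1}\e^{R/\eps}\dd\bQ
 =\frac{2\pi}\kappa\,\frac{\cE(f)}{Z\e^{-V^*/\eps}}\,[1+O(\delta)].
\end{align*}
For fixed $\eps$, the functional $\cI$ has a bounded density with respect to
$\mu$. So the inequality extends to $\dom\cE$, and in particular to $f=h$.

The points at which $\cI$ evaluates $h$ lie within $O(\eta')$ of the two compact
sets $\{g(u^*\pm t\phi):\eta/2\le t\le\eta\}$, where $g$ runs over the symmetries.
By Lemma~\ref{lem_land}, these sets are contained in $\cB_\pm$. For small $\eta'$,
Corollary~\ref{cor_h} gives $\cI(h)\ge(1-2\e^{-c/\eps})\bQ'(\cC')$. This is
$1-O(\delta)$ by Lemma~\ref{lem_lap} and Markov's inequality. As
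$\cE(h)=\capa$, the proof of~\eqref{capZ} is complete.

\section{Mean transition times}\label{sec_time}

\subsection{The mass of the equilibrium potential}

\begin{proof}[Proof of Proposition~\ref{prop_mass}]
For $\norm w_\infty<r$, we have
\[
 V[u_-+w]=V_-+\tfrac12\ip w{(-\Delta+U''(u_-))w}+O(\norm w_\infty^3).
\]
For small $r$, Fernique's theorem gives
$\mu(A)=\e^{-V_-/\eps}[1+O(\sqrt\eps)]$, as in Lemma~\ref{lem_lap}. Since $h=1$ on
$A$, it remains to show that the complement of $A$ contributes a negligible
amount.

The set $\{V\le V_-\}$ misses $\Sigma$ by Lemma~\ref{lem_land}. It meets $\cB_-$
only in $u_-$, because the flow decreases $V$. So it consists of $u_-$ and a
compact, possibly empty, subset of $\cB_+$. Let $D$ be the neighbourhood of this
subset given by Corollary~\ref{cor_h}. By~\eqref{ldp},
$\mu(E\setminus(A\cup D))\le\e^{-(V_-+c)/\eps}$. The set $D$ may be much heavier
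than $A$, but \eqref{magic} with $\varphi=\one_D$ and~\eqref{capZ} give
\[
 \int_Dh\,\dd\mu\le C\capa\le C\eps^{-d/2}\e^{-V^*/\eps}\le\e^{-(V_-+c)/\eps}.
 \qedhere
\]
\end{proof}

\subsection{The prefactors}\label{ssec_pref}

By~\eqref{capZ}, Proposition~\ref{prop_cap} amounts to
$2\pi/(\kappa Z)=\cT[1+O(\delta)]$. We use the classical integrals
\begin{equation}\label{bessel}
\begin{aligned}
 \int_\R\e^{-sz^2-tz^4}\dd z&=\frac12\sqrt{\frac st}\;\e^xK_{1/4}(x),\\
 \int_\R\e^{sz^2-tz^4}\dd z&=\pi\sqrt{\frac s{8t}}\;\e^x(I_{-1/4}+I_{1/4})(x),
\end{aligned}
\qquad s,t>0,\quad x=\frac{s^2}{8t}.
\end{equation}
For $d=2$, the corresponding integrals become Gaussian in the variable $|y|^2$.

\paragraph{The case $L\le\Lc$.}
Here $\kappa=1$ and $n^*=e_0$, and $Q$ is diagonal. Hence
\[
 N=\sqrt{\nu_0}\,\nu_1^{d/2}\prod_{k\ge2}(\nu_k/\lambda_k)^{d/2}.
\]
If $L_0<\Lc$, then $Z=N\lambda_1^{-d/2}$, which gives~\eqref{N1} and~\eqref{P1}.
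In the critical case,
\[
 Z=N\,\frac{\Psi_+(\lambda_1/\sigma)}{\sqrt{\lambda_1+\sigma}}\quad(d=1),\qquad
 Z=N\,\frac{\Theta_+(\lambda_1/\sigma)}{\lambda_1+\sigma}\quad(d=2).
\]
This gives~\eqref{N3} and~\eqref{P2}. At $L=\Lc$ these coincide with~\eqref{N4}
and~\eqref{P3}, because $\Psi_+(0)=\Psi_-(0)$ and $\Theta_+(0)=\Theta_-(0)$.

\paragraph{The case $L>\Lc$.}
We find $N$ by computing one Gaussian integral in two ways. Linearising
\eqref{chart} at $u^*$ gives coordinates $(\dot y,\xi,v)$ with
\[
 w=\sum_i\dot y_i\,\partial_im(y_*)+\xi\phi+v-\ip v\phi\phi,
\]
and with Jacobian $1/\norm{n^*}_2$. Since $F$ is radial, \eqref{Q}, \eqref{schur}
and~\eqref{orth} show that
\[
 \mathcal Q(w):=\ip w{\cH w}+2\kappa\ip w\phi^2+\dot y_2^2
 =F''(y_*)\dot y_1^2+\dot y_2^2+\kappa\xi^2+Q(v),
\]
where $\dot y_2$ is absent if $d=1$. Thus
$\int\e^{-\mathcal Q(w)/2\eps}\dd w=N/\sqrt{F''(y_*)}$.

On the other hand, let $\Pi=\prod_k(\nu_k/|\mu_k|)^{1/2}$, with the zero
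eigenvalue $\mu_{-1}$ replaced by $1$ if $d=2$. For $d=1$, the integral equals
$\Pi$ by~\eqref{gauss}. For $d=2$, equivariance gives
$\partial_2m(y_*)=-L(u^*)'/(2\pi y_*)$. This vector spans $\ker\cH$ and has norm
$\ell/(2\pi y_*)$. Along it only the term $\dot y_2^2$ varies. Integrating in this
direction first, and then using~\eqref{gauss}, we get $\Pi\ell/(2\pi y_*)$. In
both cases,
\begin{equation}\label{Nval}
 N=\Pi\,\sqrt{F''(y_*)}\,\Bigl(\frac\ell{2\pi y_*}\Bigr)^{d-1}.
\end{equation}

Next, \eqref{bessel} for $d=1$ and direct integration for $d=2$ give
\[
 \int_{\R^d}\e^{-F_0/\eps}\dd y
 =2(\pi y_*)^{d-1}\sqrt{\frac{2\pi\eps}{F''(y_*)}}\;\Lambda_d(\alpha_*),\qquad
 \alpha_*=\frac{F''(y_*)}{\sqrt{2q\eps}},
\]
where
\[
 \Lambda_1(\alpha)=\frac12\sqrt{\frac\alpha{1+\alpha}}\,\Psi_-(\alpha),\qquad
 \Lambda_2(\alpha)=\Phi\Bigl(\frac\alpha4\Bigr).
\]
Inserting this and~\eqref{Nval} in~\eqref{Z}, we arrive at
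\begin{equation}\label{final}
 \frac{2\pi}{\kappa Z}=\frac{\cT_0}{\Lambda_d(\alpha_*)},\qquad
 \cT_0=\frac\pi{\kappa\Pi}\quad(d=1),\qquad
 \cT_0=\frac{2\pi\sqrt{2\pi\eps}}{\kappa\Pi\ell}\quad(d=2).
\end{equation}
The two values of $\cT_0$ are the right-hand sides of~\eqref{N2} and~\eqref{P4}.
The expansions of the Bessel functions and of $\Phi$ at $0$ and $\infty$ give
\begin{equation}\label{Lambda}
 \Lambda_d(\alpha)=1+O(1/\alpha)\quad\text{as }\alpha\to\infty,\qquad
 \Bigl|\frac{\alpha\Lambda_d'(\alpha)}{\Lambda_d(\alpha)}\Bigr|
 \le\frac C{1+\alpha}\quad\text{for }\alpha>0 .
\end{equation}
If $L_0>\Lc$, then $\alpha_*\asymp\eps^{-1/2}$, and~\eqref{N2} and~\eqref{P4}
follow.

In the critical case, let $\alpha=\mu_1/\sigma$. By Lemma~\ref{lem_F},
$\alpha_*=\alpha[1+O(y_*)]$ and $\alpha\asymp y_*^2/\sqrt\eps$. By~\eqref{Lambda},
replacing $\alpha_*$ by $\alpha$ in~\eqref{final} causes a relative error of order
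\[
 \frac{y_*}{1+\alpha}\le C\min\Bigl\{y_*,\frac{\sqrt\eps}{y_*}\Bigr\}\le C\delta .
\]
The quotient $\cT_0/\Lambda_d(\mu_1/\sigma)$ is exactly~\eqref{N4} for $d=1$
and~\eqref{P3} for $d=2$. Lemma~\ref{lem_F} also gives
$\mu_1=8C_4y_*^2[1+O(y_*)]$ and, for $d=2$, $\ell=2\pi y_*[1+O(y_*)]$. Hence
$\sigma_*=\sigma[1+O(\sqrt{\mu_1})]$.

Away from $\Lc$, the near-critical expressions agree with the regular ones up to
a factor $1+O(\sqrt\eps)$, so the size of the neighbourhood of $\Lc$ used in the
proof plays no role in the statements. This completes the proof of
Proposition~\ref{prop_cap}, and with it the proof of both theorems.\qed

\end{document}
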